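\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\proofend}{\hspace*{\fill} $\Box$\\}
\newcommand{\pf}{\noindent {\it Proof. \;}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The Hofer--Zehnder theorem for continuous flows]
{The Hofer--Zehnder theorem for continuous Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By work of Hofer, Zehnder and Struwe, almost every compact regular level of a
smooth Hamiltonian on $\RR^{2n}$ contains a periodic orbit.
We prove the same for continuous Hamiltonian flows in the sense of Oh and
M\"uller, on $\RR^{2n}$ and for stably displaceable levels in closed
symplectically aspherical manifolds.
It follows that every topological Reeb flow on the standard contact sphere has
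a periodic point.
\end{abstract}

\maketitle

\noindent
Let $(M,\omega)$ be a symplectic manifold without boundary.
The Hamiltonian vector field of a smooth, possibly time-dependent, function $F$
is given by $\omega(X_F,\cdot)=-dF$, and $\gf_F^t$ is its flow.
By a {\it shell}\, we mean an open set $U\subset M$ together with a continuous
proper surjection $H\colon U\to I$ onto an open interval.
Its levels $S_E=H^{-1}(E)$ are compact, but they need not be submanifolds.
A continuous flow $\gf^t$ on $U$ which preserves $H$ is a
{\it continuous Hamiltonian flow}\, if there are smooth functions
$H_i\colon[0,1]\times U\to\RR$ such that for every compact set $Q\subset U$
\begin{itemize}
\item[$\bullet$]
$\int_0^1\max_Q|H_i(t,\cdot)-H|\,dt\to 0$;
\item[$\bullet$]
for large $i$ the flow $\gf_{H_i}^t$ is defined on $[0,1]\times Q$, and it
converges there uniformly to $\gf^t$.
\end{itemize}
This is the local and autonomous form of the notion introduced by Oh and
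M\"uller \cite{OM}.
Indeed, if a time-independent continuous function generates a topological
Hamiltonian isotopy in their sense, then the uniqueness theorems of
\cite{OM,V2,BS} show that this isotopy is a flow which preserves the function.

A {\it rest point}\, is a point fixed by all $\gf^t$.
We call $E\in I$ {\it regular}\, if $S_E$ contains no rest point.
A pair $(t,x)$ with $t\neq0$ is a {\it return}\, if $\gf^t(x)=x$ and the loop
$s\mapsto\gf^{st}(x)$, $s\in[0,1]$, is contractible in $M$. Put
\[
T(E)\,=\,\inf\left\{t>0\mid (t,x)\text{ is a return for some }x\in S_E\right\}
\,\in\,[0,\infty].
\]
The {\it stable displacement energy}\, $e(A)$ of a compact set $A\subset M$ is
the infimum of
\[
\|D\|\,=\,\int_0^1\left(\max D_t-\min D_t\right)dt
\]
over all compactly supported Hamiltonians $D$ on $M\times T^*S^1$ for which
$\gf_D^1$ displaces $A\times S^1$ from itself.
It is finite if $A$ is displaceable in $M$, and hence for all compact subsets
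of $\RR^{2n}$.

For smooth $H$ on $\RR^{2n}$, Hofer--Zehnder and Struwe proved that
$T(E)<\infty$ for almost every $E$, see \cite{HZ,St}.
Macarini and Schlenk \cite{MS} showed that in a general symplectic manifold
almost existence only requires the shell itself to have finite capacity, and
Schlenk \cite{Sc} established it near stably displaceable hypersurfaces.
We refer to \cite{Gi,FH} for further results and for examples of regular levels
without periodic orbits.
Recently, a version of the Weinstein conjecture for Lipschitz hypersurfaces was
obtained by approximating them with smooth ones \cite{Lip}.

Such an approximation argument does not apply to continuous Hamiltonian flows.
The functions $H_i$ depend on time, so they have no invariant levels, and the
flow of $f\circ H_i$ is not a reparametrization of the flow of $H_i$.
Moreover, smooth existence theorems can fail in the limit.
Buhovsky, Humili\`ere and Seyfaddini \cite{BHS1} constructed a Hamiltonian
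homeomorphism with a single fixed point on every closed connected symplectic
manifold of dimension at least $4$, and they asked what remains of fixed point
theory in the continuous setting.
A substitute for the Arnold conjecture was found in \cite{BHS2}.
For periodic orbits on energy levels no substitute is needed:

\bigskip\noindent
{\bf Theorem~1.}
{\it
Let $(M,\omega)$ be the standard $\RR^{2n}$, or a closed connected symplectic
manifold such that $\omega$ and $c_1$ vanish on $\pi_2(M)$.
Let $\gf^t$ be a continuous Hamiltonian flow on a shell $H\colon U\to I$ in
$M$. Then
\begin{equation}\label{e:main}
\int_J T(E)\,dE\,\le\,2\,e\left(H^{-1}(J)\right)
\end{equation}
for every compact interval $J$ of regular values.
In particular, if $e(S_E)<\infty$ for all $E\in I$, then almost every regular
level contains a non-constant periodic orbit which is contractible in $M$.
}

\bigskip
The proof does not assign an action to the orbits of $\gf^t$.
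We show instead that an action selector, evaluated on functions $f\circ H$ with
$|f'|<T$, depends only on $\max f$, and then that it must equal $\max f$.
As in \cite{MS}, the functions $f$ rise on one part of the shell and fall on
the other, so that the levels are not required to bound.
Stabilization by $T^*S^1$ has been used for related purposes in \cite{Ma,Sc}.
Here the circle also serves as the time variable of the approximating
Hamiltonians.

\bigskip\noindent
{\it Proof of Theorem~1.}

\medskip\noindent
{\bf Step 1.}
{\it The function $T$ is lower semicontinuous, and $T(E)>0$ if and only if $E$
is regular. If $0<T(E)<\infty$, the infimum defining $T(E)$ is attained.}

\smallskip
\pf
Let $(t_k,x_k)$ be returns with $t_k>0$, $t_k\to t<\infty$ and
$H(x_k)\to E\in I$.
Since $H$ is proper, a subsequence of $(x_k)$ converges to some $x\in S_E$.
If $t>0$, the corresponding loops converge uniformly, and so $(t,x)$ is a
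return.
If $t=0$, then for every $s\in\RR$ we have $\gf^s(x_k)=\gf^{s_k}(x_k)$ with
$0\le s_k<t_k$, and so $x$ is a rest point.
Conversely, a rest point on $S_E$ gives $T(E)=0$.
All assertions follow.

\smallskip
The regular values thus form an open set.
If $E$ is regular and $e(S_E)<\infty$, then $e(H^{-1}(J))<\infty$ for a small
interval $J$ around $E$.
The last assertion of the theorem therefore follows from \eqref{e:main}.

\medskip
For a Hamiltonian $F_i\colon S^1\times M\to\RR$, where $S^1=\RR/\ZZ$, we write
$\gf_i^{\theta,t}$ for the map obtained by following $X_{F_i}$ from time
$\theta$ to time $\theta+t$.
The next step holds in any symplectic manifold.
Its proof uses a time reparametrization of the kind employed in \cite{Mu}.

\medskip\noindent
{\bf Step 2.}
{\it For every compact $Q\subset U$ there are smooth compactly supported
functions $F_i\colon S^1\times M\to\RR$ such that $F_i\to H$ uniformly on
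$S^1\times Q$, and such that $\gf_i^{\theta,t}(x)\to\gf^t(x)$ uniformly for
$\theta\in S^1$, $x\in Q$ and $t$ in any bounded interval.}

\smallskip
\pf
Choose a compact interval $J_1\subset I$ such that $Q$ lies in the preimage
$U_1$ of the interior of $J_1$, and set $Q_1=H^{-1}(J_1)$.
Let $\chi_1$ be a smooth function with compact support in $U$ which equals $1$
near $Q_1$, and let $\alpha_i^t$, $t\in[0,1]$, be the flow of $\chi_1H_i$ on
$M$.
As $Q_1$ is invariant under $\gf^t$, we have $\alpha_i^t\to\gf^t$ uniformly on
$[0,1]\times Q_1$.

Let $Q'\subset U_1$ be compact.
The boundary of $Q_1$ lies in the invariant set $H^{-1}(\partial J_1)$, so for
large $i$ its images under the maps $\alpha_i^t$ miss $Q'$.
For $y\in Q'$ the path $t\mapsto(\alpha_i^t)^{-1}(y)$ then never leaves $Q_1$.
It follows that
\begin{equation}\label{e:two}
\alpha_i^{t'}\circ(\alpha_i^t)^{-1}\,\to\,\gf^{t'-t}
\end{equation}
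uniformly for $t,t'\in[0,1]$ and on compact subsets of $U_1$.

Fix $\eps>0$.
Choose a smooth compactly supported function $G$ on $M$ with
$\max|G-\chi_1H|<\eps$, and then an integer $N>1/\eps$ such that $\gf_G^t$ is
$\eps$-close to the identity for $|t|\le1/N$.
For $0\le j<N$ the path
\[
\beta^t\,=\,\gf_G^{-t}\circ\alpha_i^{j/N+t}\circ\bigl(\alpha_i^{j/N}\bigr)^{-1},
\qquad t\in[0,1/N],
\]
is generated by $R_t=\left(\chi_1H_i(j/N+t,\cdot)-G\right)\circ\gf_G^t$.
If $i$ is large, then $\int_0^{1/N}\max|R_t|\,dt<\eps/N$ for every $j$.
Pick a smooth function $\rho(t)>\max|R_t|$ whose integral $\ell$ over $[0,1/N]$
is still less than $\eps/N$.
There is a smooth non-decreasing surjection $[0,1/N]\to[0,\ell]$ of slope less
than $\eps$ which is constant near the ends.
Following it by the inverse of $t\mapsto\int_0^t\rho$, we obtain a
reparametrization $\nu$ of $[0,1/N]$ with $\nu'(t)\max|R_{\nu(t)}|<\eps$.

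The path $\gf_G^t\circ\beta^{\nu(t)}$ is generated by
$G+\nu'(t)\,R_{\nu(t)}\circ\gf_G^{-t}$, which equals $G$ near $t=0$ and
$t=1/N$.
These $N$ Hamiltonians therefore fit together to a smooth function $F$ on
$S^1\times M$ with $|F-\chi_1H|<2\eps$.
For $t\in[0,1]$ its flow has the form
\[
\gf_F^t\,=\,\gf_G^{\,t-\bar t}\circ\alpha_i^{\bar t}
\qquad\text{with }\,\bar t\in[0,1],\quad|t-\bar t|\le1/N .
\]
Letting $\eps\to0$ and $i\to\infty$ sufficiently fast, we get a sequence $F_i$
whose flows still satisfy \eqref{e:two}.
Finally, $\gf_i^{\theta,t}$ is a composition of at most $|t|+2$ maps of the
type occurring in \eqref{e:two}, and $U_1$ is invariant under $\gf^t$.
This gives the asserted convergence.

\medskip
From now on we assume that \eqref{e:main} fails for $J=[a,b]$.
There is then a Hamiltonian $D$ displacing $H^{-1}(J)\times S^1$ such that
\begin{equation}\label{e:contra}
\int_JT(E)\,dE\,>\,2\,\|D\| .
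\end{equation}
If $M=\RR^{2n}$, we shrink $I$ so that $U$ is bounded, and replace $M$ by a
torus whose fundamental cube contains $U$ and the projection of the support of
$D$ in its interior.
So $M$ is closed in either case.

Let $J'\subset I$ be a compact interval containing $J$ in its interior, and let
$\chi\colon M\to[0,1]$ be a smooth function which equals $1$ on $H^{-1}(J')$
and has compact support $Q\subset U$.
We take the functions $F_i$ of Step~2 for this $Q$.
Let $(\theta,\tau)$ be coordinates on $T^*S^1$ with $X_\tau=\partial_\theta$.
Choose $\Lambda$ so large that $D$ is supported in $\{|\tau|<\Lambda/4\}$ and
\begin{equation}\label{e:Lambda}
|E-F_i(\theta,x)|<\Lambda/4\qquad
\text{for all $i$ and all }E\in J,\ \theta\in S^1,\ x\in Q .
\end{equation}
We work on the closed manifold
$\widehat M=M\times S^1\times\RR/\Lambda\ZZ$, and represent $\tau$ by a number
in $[-\Lambda/2,\Lambda/2]$.

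We recall the action selector of a closed connected symplectic manifold on
which $\omega$ and $c_1$ vanish on $\pi_2$, such as $\widehat M$.
The action of a contractible $1$-periodic orbit $\gamma$ of a smooth
Hamiltonian $G$ is $\int_0^1G(s,\gamma(s))\,ds$ minus the symplectic area of a
disc bounded by $\gamma$.
The set $\Spec(G)$ of these actions is compact and nowhere dense.
An autonomous Hamiltonian is {\it slow}\, if all its contractible periodic
orbits of period at most $1$ are constant.
Sufficiently small multiples of any smooth function are slow.
Schwarz \cite{Sw} associated with each $G$ a number $c(G)$ with the following
properties; see also \cite{FGS,U}, in particular for (c3) and (c4).
\begin{itemize}
\item[(c1)]
$c(G)\in\Spec(G)$.
\item[(c2)]
$c(G)-c(G')\le\max(G-G')$.
\item[(c3)]
$c(G)=\max G$ if $G$ is slow.
\item[(c4)]
$c(G)\le\|D'\|$ if $\gf^1_{D'}$ displaces the support of $G$.
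\item[(c5)]
$c(G)=c(G')$ if $G$ and $G'$ have the same mean value and generate paths of
Hamiltonian diffeomorphisms which are homotopic with fixed end points.
\end{itemize}
By (c2), $c$ extends to continuous functions.
Set $g(\tau)=\cos(2\pi\tau/\Lambda)-1$.
For a continuous function $k$ on $M$ we define
\[
\sigma(k)\,=\,\lim_{\lambda\to\infty}c(k+\lambda g),
\]
where $c$ is computed on $\widehat M$.
Since $g\le0$, the numbers $c(k+\lambda g)$ are non-increasing in $\lambda$.

\medskip\noindent
{\bf Step 3.}
{\it The function $\sigma$ is finite and has the following properties.}
\begin{itemize}
\item[($\sigma$1)]
$\sigma(k)-\sigma(k')\le\max(k-k')$.
\item[($\sigma$2)]
{\it $\sigma(k)>0$ if $k\ge0$ and $k\not\equiv0$.}
\item[($\sigma$3)]
{\it $\sigma(k)\le\|D\|$ if $k$ vanishes outside $H^{-1}(J)$.}
\item[($\sigma$4)]
{\it For every smooth $\zeta\colon M\to[0,1]$ there is $s_0>0$ such that
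\[
\sigma(k+s\zeta)\,=\,\sigma(k)+s
\]
whenever $0\le s\le s_0$, $\sigma(k)>0$, and $\zeta=1$ near $\supp k$.}
\end{itemize}

\smallskip
\pf
The flow of $\lambda g$ rotates $\theta$ with speed $\lambda g'(\tau)$.
Hence, for smooth $k$ and $\lambda>0$, a contractible periodic orbit of
$k+\lambda g$ has constant $\theta$ and $\tau\in\{0,\pm\Lambda/2\}$.
If $k$ is slow, then $k+\lambda g$ is therefore slow, and $\sigma(k)=\max k$ by
(c3).
In particular $\sigma(0)=0$, so that finiteness and ($\sigma$1) follow from
(c2).
A function $k$ as in ($\sigma$2) lies above a slow bump function with positive
maximum, which proves ($\sigma$2).

The map $\gf_D^1$ displaces a neighbourhood of
$H^{-1}(J)\times S^1\times\{0\}$.
Let $k$ be as in ($\sigma$3), and choose a smooth function $G\ge0$, supported
in this neighbourhood, which equals $\max|k|$ near
$H^{-1}(J)\times S^1\times\{0\}$.
Then $k+\lambda g\le G$ for large $\lambda$, and (c4) yields ($\sigma$3).

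For ($\sigma$4) choose $s_0$ such that $s_0\zeta$ is slow.
By ($\sigma$1) it suffices to treat smooth $k$.
An orbit of $k+s\zeta$ either lies in $\supp k$, where it is an orbit of $k$
and $\zeta=1$, or it avoids $\supp k$ and is an orbit of $s\zeta$.
In the second case a contractible $1$-periodic orbit is constant and has action
at most $s$.
By (c1), the continuous function
\[
s\,\mapsto\,c(k+s\zeta+\lambda g)-s,\qquad s\in[0,s_0],
\]
thus takes its values in $\Spec(k+\lambda g)\,\cup\;]-\infty,0]$.
Its value at $0$ is at least $\sigma(k)>0$, and $\Spec(k+\lambda g)$ contains
no interval.
So this function is constant, and ($\sigma$4) follows as $\lambda\to\infty$.

\medskip
The inequality \eqref{e:contra} remains true for a bounded truncation of $T$.
We therefore find $m\in\;]a,b[$ such that the integrals of $T$ over $[a,m]$ and
over $[m,b]$ both exceed $\|D\|$.
A {\it profile}\, is a smooth function $f\colon\RR\to\RR$ such that
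\begin{itemize}
\item[$\bullet$]
$f$ has compact support in $]a,b[$ and is constant near $m$;
\item[$\bullet$]
$0\le f'<T$ on $[a,m]$ and $-T<f'\le0$ on $[m,b]$.
\end{itemize}
Its {\it height}\, is $f(m)=\max f$.
Since $T$ is positive and lower semicontinuous on $J$, it can be approximated
from below on each of $]a,m[$ and $]m,b[$ by smooth compactly supported
non-negative functions.
Scaling two such functions so that they have the same integral, we obtain a
profile of some height
\begin{equation}\label{e:C}
C\,>\,\|D\| .
\end{equation}
For a profile $f$ we extend $f\circ H$ by zero to a continuous function on $M$.

\medskip\noindent
{\bf Step 4.}
{\it If $f_0$ and $f_1$ are profiles of the same height, then
$\sigma(f_0\circ H)=\sigma(f_1\circ H)$.}

\smallskip
\pf
The set $Z=\supp(f_1-f_0)$ is a compact subset of $]a,m[\;\cup\;]m,b[$.
Choose a profile $w$ whose derivative has no zero on $Z$.
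The functions $T-|f_j'|$ are positive and lower semicontinuous on $J$, and so
$f_0+\eps w$ and $f_1+\eps w$ are profiles for small $\eps>0$.
By ($\sigma$1) it is enough to prove the claim for these.
We may thus assume that the profiles $f_r=(1-r)f_0+rf_1$ satisfy
\begin{equation}\label{e:free}
0\,<\,|f_r'(E)|\,<\,T(E)\qquad\text{for all }E\in Z,\ r\in[0,1].
\end{equation}
Let $L$ be a common bound for the functions $|f_r'|$.
Suppressing the index $i$, we set
\[
K(x,\theta,\tau)=F_i(\theta,x)+\tau,\qquad
P_r(x,\theta,\tau)=\chi(x)\,f_r\bigl(K(x,\theta,\tau)\bigr).
\]
By \eqref{e:Lambda}, $P_r$ is supported in $\{|\tau|<\Lambda/4\}$, and so it is
a smooth function on $\widehat M$.
The path $\gf_{ig}^s\circ\gf_{P_r}^s$, $s\in[0,1]$, is generated by
\[
G_r(s,\cdot)\,=\,ig+P_r\circ\gf_{ig}^{-s}.
\]

We first show that
\begin{equation}\label{e:limit}
c(G_r)\,\to\,\sigma(f_r\circ H)\qquad\text{as }\,i\to\infty .
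\end{equation}
The numbers
\[
\eps_i=\max_{S^1\times Q}|F_i-H|\qquad\text{and}\qquad
\eta_i=\max_\tau\left(L|\tau|+\tfrac i2\,g(\tau)\right)+L\eps_i
\]
tend to $0$.
Since $\gf_{ig}^{-s}$ changes only $\theta$, and since $\chi=1$ on the support
of $f_r\circ H$, we have
$|P_r\circ\gf_{ig}^{-s}-f_r\circ H|\le L(|\tau|+\eps_i)$. Hence
\[
f_r\circ H+\tfrac{3i}2\,g-\eta_i\;\le\;G_r\;\le\;
f_r\circ H+\tfrac i2\,g+\eta_i ,
\]
and \eqref{e:limit} follows from (c2).

We next show that for large $i$ the set $\Spec(G_r)$ is independent of $r$.
Let $z=(x,\theta,\tau)$ be the initial point of a contractible $1$-periodic
orbit of $G_r$.
It suffices to prove that $P_0=P_1$ near the trajectory $\gf^s_{P_r}(z)$,
$s\in[0,1]$.
Indeed, our orbit is then an orbit of every $G_{r'}$, with the same action.

If $z\notin\supp P_0\cup\supp P_1$, the trajectory is constant and there is
nothing to prove.
So assume that $x\in Q$, $|\tau|<\Lambda/4$ and $K(z)\in J$.
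The point $\gf_{P_r}^1(z)$ has the same coordinates $x$ and $\tau$ as $z$.
Since the orbit is contractible, the total change of $\theta$ along it
vanishes:
\[
\int_0^1\partial_\tau P_r\left(\gf^s_{P_r}(z)\right)ds\,+\,i\,g'(\tau)\,=\,0 .
\]
Thus $|g'(\tau)|\le L/i$.
As $|\tau|<\Lambda/4$, both $\tau$ and $H(x)-K(z)$ tend to $0$ for
$i\to\infty$, uniformly in $r$ and $z$.

Put $t=f_r'(K(z))$.
The flow of $f_r\circ K$ on $M\times T^*S^1$ preserves $K$, and the
$M$-component of its trajectory through $z$ is
\begin{equation}\label{e:loop}
s\,\mapsto\,\gf_i^{\theta,st}(x),\qquad s\in[0,1].
\end{equation}
By Step~2 this path is uniformly close to $s\mapsto\gf^{st}(x)$, which lies on
the level of $x$.
For large $i$ it therefore stays in the interior of $H^{-1}(J')$, where
$\chi=1$.
The trajectories of $f_r\circ K$ and of $P_r$ through $z$ then agree.
In particular, $K$ is constant along $\gf^s_{P_r}(z)$, and \eqref{e:loop} is a
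contractible loop in $M$.

Suppose that for infinitely many $i$ there are such $r$ and $z$ with
$K(z)\in Z$.
Along a subsequence, $r$ and $x$ converge to some $r_*$ and $x_*$.
Then $E_*=H(x_*)$ belongs to $Z$, and the loops \eqref{e:loop} converge
uniformly to $s\mapsto\gf^{st_*}(x_*)$, where $t_*=f_{r_*}'(E_*)$.
By \eqref{e:free} we have $t_*\ne0$, so $(t_*,x_*)$ and hence also
$(|t_*|,x_*)$ is a return.
But \eqref{e:free} also gives $|t_*|<T(E_*)$, contrary to the definition of
$T$.
For large $i$ we thus have $K(z)\notin Z$, and so $P_0=P_1$ near the
trajectory, as required.

By (c1) and (c2), the function $r\mapsto c(G_r)$ is continuous with values in a
fixed nowhere dense set.
Hence $c(G_0)=c(G_1)$ for large $i$, and \eqref{e:limit} completes Step~4.

\medskip
We can now write $\sigma(f\circ H)=\Phi(y)$ for all profiles $f$ of height $y$.
Since $S_m\ne\emptyset$, property ($\sigma$2) gives $\Phi(y)>0$ for $y>0$.

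\medskip\noindent
{\bf Step 5.} {\it We have $\Phi(C)\ge C$.}

\smallskip
\pf
Let $f$ be a profile of height $C$, with support in $[a',b']\subset\;]a,b[$.
Choose a profile $w$ of height $w_0>0$ which is constant near $[a',b']$.
Choose also a smooth function $\zeta\colon M\to[0,1]$ which equals $1$ near
$H^{-1}([a',b'])$ and vanishes wherever $w\circ H\neq w_0$, and let $s_0$ be as
in ($\sigma$4).
The derivatives of $f$ and $w$ have disjoint supports.
For $0<y\le C$ and $0\le s\le\min\{s_0,w_0\}$, the function
$\frac yC f+\frac s{w_0}w$ is therefore a profile of height $y+s$.
By ($\sigma$1) and ($\sigma$4),
\[
\Phi(y+s)\,\ge\,\sigma\left(\tfrac yC\,f\circ H+s\zeta\right)\,=\,\Phi(y)+s .
\]
The range of $s$ does not depend on $y$.
For large $N$ we can thus apply this inequality $N-1$ times with $s=C/N$, and
find
\[
\Phi(C)\,\ge\,\Phi(C/N)+\tfrac{N-1}N\,C\,>\,\tfrac{N-1}N\,C .
\]
Letting $N\to\infty$ proves Step~5.

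\medskip
Together with ($\sigma$3), Step~5 gives $C\le\|D\|$.
This contradicts \eqref{e:C}, and so \eqref{e:main} holds.
\proofend

In the smooth setting, almost existence implies the Weinstein conjecture,
which was first proved in $\RR^{2n}$ by Viterbo \cite{V1}.
The same implication holds here.
Let $(\Sigma,\alpha)$ be a closed manifold with a contact form, and let
$h\colon\Sigma\to\;]0,\infty[$ be continuous.
We call a continuous flow $\psi^t$ on $\Sigma$ a {\it topological Reeb flow}\,
of the continuous contact form $\alpha/h$ if there are smooth contact isotopies
$\psi_i^t$, $t\in[0,1]$, with contact Hamiltonians $h_i$ and with
$(\psi_i^t)^*\alpha=\rho_i^t\,\alpha$, such that
\begin{itemize}
\item[$\bullet$]
$\int_0^1\max|h_i(t,\cdot)-h|\,dt\to0$;
\item[$\bullet$]
$\psi_i^t\to\psi^t$ and $\rho_i^t\to(h\circ\psi^t)/h$ uniformly on
$[0,1]\times\Sigma$.
\end{itemize}
By the transformation law and the uniqueness theorems of M\"uller and Spaeth
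\cite{MSp1,MSp3}, these are their topological contact dynamical systems with a
positive time-independent Hamiltonian.

\bigskip\noindent
{\bf Theorem~2.}
{\it
Let $(M,\omega)$ be as in Theorem~1, and let $W\subset M$ be a Liouville domain
of codimension $0$ with $e(W)<\infty$.
Then every topological Reeb flow on $\partial W$ has a rest point or a
non-constant periodic orbit.
This applies to the standard contact sphere and to all hypersurfaces of
restricted contact type in $\RR^{2n}$.
}

\bigskip
\pf
Let $\alpha$ be the restriction of the Liouville form to $\Sigma=\partial W$.
The Liouville flow embeds $\left(\Sigma\times\,]0,1[\,,d(r\alpha)\right)$ into
$W$.
The function $H(x,r)=r\,h(x)$ makes $U=\{H<\min h\}$ a shell over
$]0,\min h[$.
On the symplectization, $r\,h_i$ generates the isotopy
$(x,r)\mapsto\left(\psi_i^t(x),r/\rho_i^t(x)\right)$.
These isotopies converge, uniformly on compact sets, to
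\[
\gf^t(x,r)\,=\,\left(\psi^t(x),\,r\,h(x)/h(\psi^t(x))\right).
\]
This is a flow preserving $H$, and hence a continuous Hamiltonian flow on $U$.
If $\psi^t$ has no rest point, then all values of $H$ are regular.
Theorem~1 provides a periodic orbit of $\gf^t$, and its projection to $\Sigma$
is a non-constant periodic orbit of $\psi^t$.
\proofend

Regular values were defined in terms of the flow.
Our last result allows one to recognize them from the Hamiltonian.
We say that $H$ is {\it transverse}\, at $x_0\in U$ if there are a smooth
function $u$, an open neighbourhood $V$ of $x_0$ and numbers $\kappa,s_1>0$
such that
\[
H\left(\gf_u^s(x)\right)\,\ge\,H(x)+\kappa s
\qquad\text{for all }x\in V,\ s\in[0,s_1].
\]
This holds, with $u$ linear in a Darboux chart, if $H$ is Lipschitz near $x_0$
and its Clarke gradient at $x_0$ does not contain $0$.

\bigskip\noindent
{\bf Theorem~3.}
{\it
A continuous Hamiltonian flow has no rest point at which $H$ is transverse.
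}

\bigskip
\pf
We compare two paths to a commutator.
The argument is in the spirit of the uniqueness proofs in \cite{BS,HLS}.
Suppose that $H$ is transverse at the rest point $x_0$, and let $B_0$ be a
Darboux ball around $x_0$ with compact closure in $U$.
After cutting off $u$ and shrinking $V$ and $s_1$, we have $V\subset B_0$ and
$\gf^{-t}(\supp u)\subset B_0$ for $t\in[0,1]$.
Take the functions $F_i$ of Step~2 for $Q=\overline{B}_0$, write
$\alpha_t=\gf_i^{0,t}$ and $\beta_s=\gf_u^s$, and set
\[
\Gamma(s,t)\,=\,\alpha_t^{-1}\circ\beta_s^{-1}\circ\alpha_t\circ\beta_s .
\]
For large $i$ these maps are supported in a compact subset of $B_0$.
We regard $B_0$ as a subset of a large standard torus and use the action
selector $c$ of this torus.

Since $\Gamma(s,t)$ is the identity for $s=0$ and for $t=0$, the paths
$\Gamma^1_t=\Gamma(s,t)$ and $\Gamma^2_t=\Gamma(ts,1)$, $t\in[0,1]$, are
homotopic with fixed end points.
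They are generated by
\[
R^1_t=\left(F_i(t,\cdot)\circ\beta_s-F_i(t,\cdot)\right)\circ\alpha_t,\qquad
R^2_t=s\left(u\circ\alpha_1^{-1}\circ\beta_{ts}\circ\alpha_1
-u\circ\alpha_1\right).
\]
Both functions are supported in $B_0$ and have mean value zero.

Choose a ball $B$ around $x_0$ such that $\gf^t(\overline B)\subset V$ for
$t\in[0,1]$ and $|u-u\circ\gf^1|<\kappa/4$ on $\overline B$.
Choose smooth functions $p,q\ge0$ with the same maximum $\delta>0$ such that
$\supp p\subset B$, $p=\delta$ near $\supp q$, and $2q$ is slow.
We fix a small $s>0$ with $s\le s_1$ and $\kappa s\le\delta/2$, and then a
large $i$.
By Step~2 and the uniform continuity of $H$ and $\gf^t$ on compact sets, we can
arrange that for $j=1,2$ and all $t$
\begin{itemize}
\item[$\bullet$]
$\Gamma^j_t$ is so close to the identity that $p\circ(\Gamma_t^j)^{-1}$ equals
$\delta$ on $\supp q$ and vanishes outside $B$;
\item[$\bullet$]
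$|R^j_t|\le\delta/4$ everywhere;
\item[$\bullet$]
$R^1_t\ge\frac34\kappa s$ and $R^2_t\le\frac12\kappa s$ on $B$.
\end{itemize}
The path $\Gamma^j_t\circ\gf_p^t$ is generated by
$G^j_t=R^j_t+p\circ(\Gamma^j_t)^{-1}$, and $c(G^1)=c(G^2)$ by (c5).
On the one hand, $G^2\le\delta+\frac12\kappa s$, and so
$c(G^2)\le\delta+\frac12\kappa s$.
On the other hand, $G^1\ge rq-\delta/4$ for
$r=\frac54+\frac{3\kappa s}{4\delta}\le2$.
Since $rq$ is slow, (c2) and (c3) give
\[
c(G^1)\,\ge\,r\delta-\delta/4\,=\,\delta+\tfrac34\kappa s ,
\]
a contradiction.
\proofend

If $H$ is transverse everywhere and the levels are stably displaceable,
Theorems~1 and~3 thus yield a non-constant periodic orbit on almost every
level.
Similarly, the first alternative in Theorem~2 does not occur if $h$ is
Lipschitz.
For a general continuous $H$, Sard's theorem is not available, and the levels
containing rest points may have positive measure.
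We do not know whether almost all of these levels also contain non-constant
periodic orbits.

\end{document}
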